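\documentclass[10pt]{amsart}
\usepackage{amssymb}

\renewcommand{\k}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\tsr}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{The Koszul property for separable and triangular twisted tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be Koszul algebras over a field. Conner and Goetz stated sufficient conditions for a twisted tensor product of $A$ and $B$ to be Koszul when the twisting map is separable. We prove a criterion that applies to the larger class of triangular twisting maps and dispenses with their two auxiliary conditions on the map. In particular, every triangular product in which $B$ is a free, polynomial or exterior algebra is Koszul. Some hypothesis on $B$ is unavoidable: every Koszul algebra $A$ with $A_2\neq 0$ has a non-Koszul separable product with a Koszul algebra. These examples also show that the theorem of Conner and Goetz needs correction. We give necessary and sufficient conditions in two settings, and we prove that over every field it is undecidable whether a separable product of Koszul algebras is Koszul.
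\end{abstract}

\maketitle

\section{Introduction}

An algebra $C$ is a \emph{twisted tensor product} of subalgebras $A$ and $B$ if multiplication $A\tsr B\to C$ is bijective. As \v{C}ap, Schichl and Van\v{z}ura showed in \cite{Cap}, such a factorization is encoded by a \emph{twisting map} $\tau:B\tsr A\to A\tsr B$, and one writes $C=A\tsr_\tau B$. Ore extensions and smash products are familiar instances. This paper concerns the passage of Priddy's Koszul property \cite{Priddy} from the factors to the product.

Fix a field $\k$. All algebras are connected, $\N$-graded, and generated by finitely many elements of degree one. Such an algebra $A$ is \emph{Koszul} if $\Tor^A_{i,j}(\k,\k)=0$ for $j\ne i$, where $j$ is the internal degree. Twisting maps are required to preserve only the total degree. The restriction of $\tau$ to $B_1\tsr A_1$ therefore has a component $\tau_A$ in $A_2\tsr B_0$ and a component $\tau_B$ in $A_0\tsr B_2$, besides its component in $A_1\tsr B_1$.

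Suppose that $A$ and $B$ are Koszul. Then $A\tsr_\tau B$ is Koszul if $\tau$ is bijective and bigraded \cite{JPS, WaWi}, and more generally if $\tau$ is \emph{one-sided}, that is, if $\tau_A=0$ or $\tau_B=0$ \cite[Theorem 5.3]{CG1}. For two-sided maps the product can fail to be quadratic \cite[Example 5.4]{CG1}, and it can be quadratic without being Koszul \cite[Theorem 1.5]{CG2}. As far as we know, the strongest general positive statement about two-sided maps is due to Conner and Goetz. They call $\tau$ \emph{separable} if there is a decomposition $B_1=B_1'\oplus B_1''$ with
\[
\tau(B_1'\tsr A_1)\subseteq A_2\tsr B_0\oplus A_1\tsr B_1',\qquad
\tau(B_1''\tsr A_1)\subseteq A_1\tsr B_1''\oplus A_0\tsr B_1B_1''.
\]
Let $R_A$ and $R_B$ be the spaces of quadratic relations, and let $\pi_X$ denote projection onto a summand $X$. Theorem 5.10 of \cite{CG1} (we use the numbering of the arXiv version) asserts that a separable product of Koszul algebras is Koszul under three further hypotheses:
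\begin{enumerate}
\item[(C1)] $\pi_{A_0\tsr A_2\tsr B_1}(1\tsr\tau)(\tau_B\tsr 1)(B_1\tsr R_A)=0$;
\item[(C2)] $\pi_{A_1\tsr B_2\tsr B_0}(\tau\tsr 1)(1\tsr\tau_A)(R_B\tsr A_1)=0$;
\item[(C3)] the algebra $\widetilde B=\bigoplus_m I^m/I^{m+1}$ is Koszul, where $I=BB_1''B$.
\end{enumerate}
In \cite{CG1} the $I$-adic filtration is indexed by $\N^2$, and (C3) appears in an equivalent form. We address the following questions.
\begin{enumerate}
\item Which of these hypotheses can be removed? Is every separable product of Koszul algebras Koszul?
\item Is there an effective test for the Koszul property of a separable product?
\end{enumerate}

The paper is arranged as follows. Section 2 collects notation and standard facts. In Section 3 we take a subspace $D\subseteq B_1$ and the ideal $I=BDB$. We say that $B$ is \emph{Koszul along $D$} if $B/I$ is Koszul and $\bigoplus_m B_+^mI/B_+^{m+1}I$ has a linear resolution as a $(B,B/I)$-bimodule. Proposition \ref{criteria} gives practical ways to verify this.

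Section 4 contains the positive results. We call $\tau$ \emph{triangular along $D$} if, in $C=A\tsr_\tau B$,
\begin{equation}\label{triangular}
DA_1\subseteq C_1D\qquad\text{and}\qquad B_1A_1\subseteq A_1C_1+B_1D+DB_1 .
\end{equation}
A separable map is triangular along $B_1''$, and a one-sided map is triangular along $0$ or $B_1$. No invariant complement to $D$ is required.

\begin{thm}[Theorems \ref{main} and \ref{adic}]\label{introMain}
Let $A$ be Koszul, let $\tau$ be triangular along $D$, and put $I=BDB$. Then $A\tsr_\tau B$ is Koszul in each of the following cases.
\begin{enumerate}
\item $B$ is Koszul along $D$.
\item $\tau_B(D\tsr A_1)\subseteq A_0\tsr D^2$, and $\bigoplus_m I^m/I^{m+1}$ is Koszul.
\end{enumerate}
\end{thm}

Neither (C1) nor (C2) is needed. The next consequence removes the extra hypothesis (C1) from \cite[Corollary 5.11]{CG1}, which treats free $B$.

\begin{cor}\label{introCor}
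Let $A$ be Koszul and let $B$ be a free, polynomial or exterior algebra. Then $A\tsr_\tau B$ is Koszul for every triangular, and hence every separable, twisting map $\tau$.
\end{cor}

In Section 5 we show that the hypothesis on $B$ cannot be dropped, and that the restriction on $\tau_B$ in Theorem \ref{introMain}(2) is needed.

\begin{thm}[Theorem \ref{counter}]
For every Koszul algebra $A$ with $A_2\ne0$ there are a Koszul algebra $B$ and a separable twisting map $\tau$ satisfying {\rm(C1)--(C3)} such that $A\tsr_\tau B$ is not Koszul.
\end{thm}

Thus \cite[Theorem 5.10]{CG1} is incorrect as stated. Remark \ref{gap} locates the gap, and Theorem \ref{introMain} repairs it. For $A=\k[x]$ the counterexample is
\[
\k\la x,u,d,e\ra/\la ue-eu,\ de,\ ux-x^2,\ ex-ue,\ dx\ra .
\]
We also prove that the hypothesis of Theorem \ref{introMain}(1) is the weakest possible when $I$ is split and $I=BD$.

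\begin{thm}[Theorem \ref{sharp}]
Let $B$ be Koszul. Suppose that $DB_1\subseteq B_1D$ and that $B\to B/BDB$ splits as a map of graded algebras. Then $B$ is Koszul along $D$ if and only if $A\tsr_\tau B$ is Koszul for every Koszul $A$ and every $\tau$ triangular along $D$.
\end{thm}

For a single twisting map the conditions of Theorem \ref{introMain} are only sufficient. In Section 6 we give an exact criterion, Theorem \ref{exact}, when $A$ and $B/I$ are free. It consists of infinitely many rank conditions, and we use it to show that no algorithm can replace them.

\begin{thm}[Theorem \ref{undecidable}]
Over every field, it is undecidable whether a separable twisted tensor product of Koszul algebras is Koszul. This remains true when $A$ is free, $B$ has a quadratic Gr\"obner basis and global dimension two, and {\rm(C1)--(C3)} hold.
\end{thm}

Undecidability results for general finitely presented graded algebras go back to Anick \cite{Anick}. Here both factors are known to be Koszul, and the Hilbert series of the product is known in advance. Section 7 closes the paper with three examples.

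\section{Preliminaries}

\subsection{Twisting maps}
A graded linear map $\tau:B\tsr A\to A\tsr B$ is a \emph{twisting map} if $\tau(1\tsr a)=a\tsr1$, $\tau(b\tsr1)=1\tsr b$, and
\begin{align}
\tau(1\tsr\mu_A)&=(\mu_A\tsr1)(1\tsr\tau)(\tau\tsr1),\label{tw1}\\
\tau(\mu_B\tsr1)&=(1\tsr\mu_B)(\tau\tsr1)(1\tsr\tau),\label{tw2}
\end{align}
where $\mu$ denotes multiplication. The rule $ba=\tau(b\tsr a)$ then makes $A\tsr B$ into the algebra $A\tsr_\tau B$, and every twisted tensor product arises this way; see \cite{Cap} and \cite[Section 2]{CG1}. We write $ab$ for $a\tsr b$. A product of subspaces means the span of the products of their elements. The tensor algebra on $V$ is $T(V)$, and $C_+=\bigoplus_{i>0}C_i$.

\subsection{Linear modules and Koszul algebras}
Modules are graded and bounded below. A left $C$-module $M$ is \emph{$s$-linear} if $\Tor^C_{i,j}(\k,M)=0$ for $j\neq i+s$. Equivalently, the $i$th term of its minimal free resolution is generated in degree $i+s$. \emph{Linear} means $0$-linear. The same terms apply to right modules, and to $(C,C')$-bimodules viewed as modules over $C\tsr C'^{\op}$. We use the following standard facts; see \cite{PP} for background.

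\begin{enumerate}
\item[(F1)] If $\cdots\to P_1\to P_0\to M\to0$ is exact and each $P_i$ is $(s+i)$-linear, then $M$ is $s$-linear.
\item[(F2)] The algebra $C=A\tsr_\tau B$ is free as a left $A$-module and as a right $B$-module. Hence $\Tor^C(\k,C\tsr_BM)=\Tor^B(\k,M)$ and $\Tor^C(N\tsr_AC,\k)=\Tor^A(N,\k)$.
\item[(F3)] The bar complex $\mathcal B(C)=\bigoplus_rC_+^{\tsr r}$ computes $\Tor^C(\k,\k)$. If a complex has a filtration that is finite in each internal degree, its homology vanishes in every bidegree in which that of the associated graded complex does.
\item[(F4)] A homomorphism $C\to C'$ gives a spectral sequence, preserving internal degrees,
\[
E^2_{p,q}=\Tor^{C'}_p\bigl(\Tor^C_q(\k,C'),\k\bigr)\ \Longrightarrow\ \Tor^C_{p+q}(\k,\k).
\]
\item[(F5)] Retracts and free products of Koszul algebras are Koszul. An algebra with a quadratic Gr\"obner basis is Koszul. If the leading words have no overlaps, its global dimension is at most two.
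\end{enumerate}

\section{The Koszul property along a subspace}

Let $C$ be an algebra and $D\subseteq C_1$ a subspace. Put
\[
J=CDC,\quad C'=C/J,\quad J^{(m)}=C_+^mJ=C_{\ge m}DC,\quad \gr J=\bigoplus_{m\ge0}J^{(m)}/J^{(m+1)} .
\]
We make $\gr J$ a bimodule. Left multiplication by $C_a$ raises the index $m$ by $a$, while right multiplication preserves $m$. Since $J^{(m)}J\subseteq J^{(m+1)}$, this makes $\gr J$ a $(C,C')$-bimodule. It carries the internal grading inherited from $C$.

\begin{defn}
The algebra $C$ is \emph{Koszul along $D$} if $C'$ is Koszul and $\gr J$ is a $1$-linear $(C,C')$-bimodule.
\end{defn}

For $D=0$ and for $D=C_1$ this is the ordinary Koszul property. The definition is a bimodule analogue of the Koszul modules of Herzog and Iyengar \cite{HI}.

\begin{prop}\label{bar}
The complex $\mathcal B(C)$ has a filtration $G$, finite in each internal degree, such that
\[
H_i\bigl(\gr_G\mathcal B(C)\bigr)\cong\Tor_i^{C'}(\k,\k)\oplus\Tor^{C\tsr C'^{\op}}_{i-1}(\k,\gr J).
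\]
Thus $C$ is Koszul along $D$ if and only if $H_i(\gr_G\mathcal B(C))$ is concentrated in internal degree $i$ for all $i$. In that case $C$ is Koszul.
\end{prop}

\begin{proof}
We filter words by the position of their last letter from $D$. Each summand $X=C_{n_1}\tsr\cdots\tsr C_{n_r}$ of $\mathcal B(C)$ in internal degree $n$ is a quotient of $C_1^{\tsr n}$. Put $G^{-1}X=X$, and for $0\le m\le n$ let $G^mX$ be the image of
\[
\sum_{m\le p<n}C_1^{\tsr p}\tsr D\tsr C_1^{\tsr(n-p-1)} .
\]
The face maps commute with the surjections from $C_1^{\tsr n}$, so the $G^m$ are subcomplexes. We have $G^nX=0$ and $G^{-1}/G^0=\mathcal B(C')$.

For $0\le m<n$, write $m=n_1+\cdots+n_{s-1}+l$ with $0\le l<n_s$. Let $N$ be the kernel of $C_{n_{s+1}}\tsr\cdots\tsr C_{n_r}\to C'_{n_{s+1}}\tsr\cdots\tsr C'_{n_r}$. Then
\[
G^mX=C_{n_1}\tsr\cdots\tsr C_{n_{s-1}}\tsr\bigl(J^{(l)}_{n_s}\tsr C_{n_{s+1}}\tsr\cdots\tsr C_{n_r}+C_{n_s}\tsr N\bigr).
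\]
The same formula with $l+1$ in place of $l$ gives $G^{m+1}X$. This holds also when $l+1=n_s$, since $J^{(n_s)}_{n_s}=0$. Hence
\[
G^mX/G^{m+1}X=C_{n_1}\tsr\cdots\tsr C_{n_{s-1}}\tsr\bigl(J^{(l)}/J^{(l+1)}\bigr)_{n_s}\tsr C'_{n_{s+1}}\tsr\cdots\tsr C'_{n_r}.
\]
Summing over $m\ge0$ and over $X$ gives $\bigoplus_{a,b}C_+^{\tsr a}\tsr\gr J\tsr (C'_+)^{\tsr b}$, with the indicated summand in homological degree $a+b+1$. The induced face maps multiply adjacent factors, using the bimodule structure defined above. Up to a shift by one and an overall sign, this is the two-sided bar complex computing $\Tor^{C\tsr C'^{\op}}(\k,\gr J)$. The last assertion follows from (F3).
\end{proof}

To state our criteria we use a semigroup filtration in the sense of \cite[Chapter 4, \S7]{PP}. Order the words of length $n$ in two letters $\mathsf d<\mathsf u$ lexicographically \emph{from the right}. This order is compatible with concatenation. Put $E_{\mathsf d}=D$ and $E_{\mathsf u}=C_1$. For a word $\gamma$ of length $n$, let $F_\gamma\subseteq C_1^{\tsr n}$ be the sum of the spaces $E_{\gamma'_1}\tsr\cdots\tsr E_{\gamma'_n}$ over all words $\gamma'\le\gamma$. The images of the $F_\gamma$ filter $C$. Let $\widehat C$ be the associated graded algebra.

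\begin{prop}\label{criteria}
The algebra $C$ is Koszul along $D$ in each of the following cases.
\begin{enumerate}
\item $C$ is Koszul and $C'$ is a linear left $C$-module.
\item $\widehat C$ is Koszul.
\item $C$ is a quadratic monomial algebra and $D$ is spanned by some of its generators.
\item $C$ is a free, polynomial or exterior algebra, and $D$ is arbitrary.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The module $H_q=\Tor^C_q(\k,C')$ is concentrated in degree $q$, so in (F4) we have $E^2_{p,q}=H_q\tsr\Tor^{C'}_p(\k,\k)$. Suppose $p$ is minimal such that $\Tor^{C'}_{p,j}(\k,\k)\neq0$ for some $j>p$. The targets $E_{p-r,r-1}$ of the differentials leaving $E_{p,0}$ lie in degree $p-1$. So the degree $j$ part of $E_{p,0}$ survives, although $C$ is Koszul. This contradiction shows that $C'$ is Koszul.

The left module $J$ is $1$-linear, so $J^{(m)}=J_{\ge m+1}$. Thus $\gr J$ is the left module $J$ with trivial right action. Its $\Tor$ as a bimodule is $\Tor^C(\k,J)\tsr\Tor^{C'}(\k,\k)$, so it is $1$-linear.

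(2) The images of the $F_\gamma$ filter $\mathcal B(C)$, with associated graded complex $\mathcal B(\widehat C)$. In internal degree $n$, the subcomplex $G^m$ is the step of this filtration indexed by $\gamma=\mathsf u^m\mathsf d\,\mathsf u^{n-m-1}$. So $F$ refines $G$, and the claim follows from (F3) and Proposition \ref{bar}.

(3) Here $\widehat C\cong C$, so (2) applies.

(4) The free case follows from (3) after a change of basis. In the other two cases $C$ is the (graded) tensor product of $C'$ and the Koszul subalgebra generated by $D$, so (1) applies.
\end{proof}

\section{Koszul triangular products}

Throughout this section $C=A\tsr_\tau B$, where $\tau$ is triangular along $D$ in the sense of \eqref{triangular}. We write
\[
I=BDB,\qquad B'=B/I,\qquad J=CDC,\qquad C'=C/J .
\]

\begin{lemma}\label{structure}
\begin{enumerate}
\item $J^m=A\tsr I^m$ for all $m\ge 0$. In particular $C'\cong C\tsr_BB'$ is a twisted tensor product of $A$ and $B'$.
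\item $A_+C'$ is a two-sided ideal of $C'$, and $C'/A_+C'\cong B'$.
\item $\gr J\cong C\tsr_B\gr I$ as $(C,B')$-bimodules, and $(\gr J)A_+=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first condition in \eqref{triangular} gives $DA_n\subseteq C_nD$ by induction on $n$. Therefore
\[
J^{(m)}=C_{\ge m}DAB=C_{\ge m}DB=\bigoplus_aA_a\tsr I^{(m-a)},
\]
where $I^{(l)}=I$ for $l\le0$. In particular $J=AI$, and $J^m=J^{m-1}AI=J^{m-1}I=AI^m$ by induction. This proves (1). The displayed formula also shows that the natural map $C\tsr_B\gr I=A\tsr\gr I\to\gr J$ is bijective.

The second condition in \eqref{triangular} gives $C_1'A_1\subseteq A_1C_1'$, and (2) follows. Thus $CA_+\subseteq A_+C+J$. Since $DA_+\subseteq C_+D$, we get
\[
J^{(m)}A_+\subseteq C_{\ge m}DA_+C+C_{\ge m}DJ\subseteq J^{(m+1)} .
\]
This completes the proof of (3).
\end{proof}

\begin{thm}\label{main}
Let $A$ be Koszul and let $\tau$ be triangular along $D$. Then $C$ is Koszul along $D$ if and only if $B$ is. In that case $C$ is Koszul.
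\end{thm}

\begin{proof}
By Lemma \ref{structure}(2) and (F2), $B'=\k\tsr_AC'$ is a linear right $C'$-module.

Suppose that $B$ is Koszul along $D$. View the linear free resolution of the right $B'$-module $\k$ as a complex of $C'$-modules. Then (F1) shows that $C'$ is Koszul.

Next take a resolution of $\gr I$ by bimodules $B\tsr E_i\tsr B'$, with the vector space $E_i$ concentrated in degree $i+1$. Apply the exact functor $C\tsr_B-$. By Lemma \ref{structure}(3), the result is a resolution of the $(C,C')$-bimodule $\gr J$ with terms $C\tsr E_i\tsr B'$, where $C'$ acts through its quotient $B'$. The $i$th term is $(i+1)$-linear by the K\"unneth formula. So $\gr J$ is $1$-linear by (F1). Thus $C$ is Koszul along $D$, and it is Koszul by Proposition \ref{bar}.

Conversely, suppose that $C$ is Koszul along $D$. Then $B'$ is Koszul, being a retract of $C'$. The composite
\[
\Tor^{B\tsr B'^{\op}}(\k,\gr I)\to\Tor^{C\tsr C'^{\op}}(\k,\gr J)\to\Tor^{C\tsr B'^{\op}}(\k,C\tsr_B\gr I)
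\]
is an isomorphism by flat base change. Hence $\gr I$ is $1$-linear.
\end{proof}

Corollary \ref{introCor} now follows from Proposition \ref{criteria}(4). The cases $D=0$ and $D=B_1$ recover the one-sided theorem of \cite{CG1}.

The next proof follows the strategy of \cite[Theorem 5.10]{CG1}. The difference is that we degenerate $\tau$ only as far as a one-sided map, so (C1) and (C2) are not needed.

\begin{thm}\label{adic}
Let $A$ be Koszul and let $\tau$ be triangular along $D$, with $\tau_B(D\tsr A_1)\subseteq A_0\tsr D^2$. If $\widetilde B=\bigoplus_mI^m/I^{m+1}$ is Koszul, then $C$ is Koszul.
\end{thm}

\begin{proof}
By Lemma \ref{structure}(1), $\widetilde C=\bigoplus_mJ^m/J^{m+1}$ is a twisted tensor product of $A$ and $\widetilde B$. We have $\widetilde B_1=B_1/D\oplus D$, and by hypothesis
\[
B_1A_1\subseteq A_1C_1+J,\qquad DA_1\subseteq A_1D+J^2 .
\]
Hence $\widetilde B_1A_1\subseteq A_1\widetilde C_1$, so the twisting map of $\widetilde C$ is triangular along $0$. By Theorem \ref{main}, $\widetilde C$ is Koszul. The $J$-adic filtration induces a filtration of $\mathcal B(C)$ with associated graded complex $\mathcal B(\widetilde C)$. By (F3), $C$ is Koszul.
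\end{proof}

\section{Non-Koszul separable products}

All our counterexamples come from the following construction.

\begin{lemma}\label{construct}
Let $B=B'\oplus I$, where $B'$ is a graded subalgebra and $I$ is a graded ideal. Let $C'=A\tsr_{\tau'}B'$. Suppose that the $(B,B')$-bimodule structure of $I$ extends to a graded $(B,C')$-bimodule structure. Then
\[
\tau(b\tsr a)=\tau'(b\tsr a)\quad(b\in B'),\qquad \tau(b\tsr a)=1\tsr b\cdot a\quad(b\in I)
\]
defines a twisting map $B\tsr A\to A\tsr B$.
\end{lemma}

\begin{proof}
The unit conditions are clear. On $b\tsr a\tsr a'$, identity \eqref{tw1} is inherited from $\tau'$ if $b\in B'$. If $b\in I$, it reads $b\cdot(aa')=(b\cdot a)\cdot a'$.

Now evaluate \eqref{tw2} on $b_1\tsr b_2\tsr a$. If $b_1,b_2\in B'$, it is inherited from $\tau'$. If $b_2\in I$, it reads $(b_1b_2)\cdot a=b_1(b_2\cdot a)$. If $b_1\in I$ and $b_2\in B'$, it reads $(b_1b_2)\cdot a=b_1\cdot(b_2a)$, where $b_2a$ is computed in $C'$. These are bimodule axioms.
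\end{proof}

\begin{lemma}\label{retract}
Let $\iota:B'\to A$ and $\kappa:A\to B'$ be graded homomorphisms with $\kappa\iota=1$. There is a twisted tensor product $C'$ of $A$ and $B'$ in which $ba=\iota(b)a$ for all $b\in B'$ and $a\in A_+$. The maps $\kappa'(ab)=\kappa(a)b$ and $\varepsilon'(ab)=\varepsilon(a)b$, where $\varepsilon$ is the augmentation of $A$, are algebra retractions $C'\to B'$.
\end{lemma}

\begin{proof}
For $a,a'\in A_+$, identities \eqref{tw1} and \eqref{tw2} read $\iota(b)(aa')=(\iota(b)a)a'$ and $\iota(b_1b_2)a=\iota(b_1)\iota(b_2)a$. They are trivial when a factor from $A$ is $1$. The two maps are multiplicative because $\kappa(\iota(b)a)=b\kappa(a)$ and $\varepsilon(\iota(b)a)=0=b\varepsilon(a)$ for $a\in A_+$.
\end{proof}

If $A_2=0$, every twisting map is one-sided. The next theorem shows that this is the only condition on a Koszul algebra $A$ that forces all its separable products with Koszul algebras to be Koszul.

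\begin{thm}\label{counter}
Let $A$ be Koszul. There are a Koszul algebra $B$ and a separable twisting map $\tau$ satisfying {\rm(C1)--(C3)} such that $C=A\tsr_\tau B$ has
\[
\dim\Tor^C_{3,4}(\k,\k)\ge\dim A_2 .
\]
In particular, $C$ is not Koszul if $A_2\neq0$.
\end{thm}

\begin{proof}
Let $B'$ be a copy of $A$, and write $\bar a\in B'$ for the element corresponding to $a\in A$. Let $\sigma$ be the endomorphism of $B'*\k[d]$ that fixes $B'$ and kills $d$. Define
\[
B=\k[e]\tsr(B'*\k[d]),\qquad ge=e\,\sigma(g)\quad(g\in B'*\k[d]).
\]
Thus $e$ commutes with $B'$, and $de=0$. This is a one-sided product of Koszul algebras, so $B$ is Koszul. It is graded by the degree in $d$ and by the degree in $e$.

We have $B=B'\oplus I$ with $I=Be\oplus BdB$, where $Be=\k[e]e\tsr B'$. Both summands of $I$ are $(B,B')$-subbimodules. Form $C'$ as in Lemma \ref{retract}, with $\iota(\bar a)=a$ and $\kappa(a)=\bar a$. Let $C'$ act on the right of $Be$ through $\kappa'$, and on the right of $BdB$ through $\varepsilon'$. Lemma \ref{construct} gives a twisting map $\tau$ such that, in $C$,
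\[
\bar v\,v'=vv',\qquad ev=\bar ve,\qquad dv=0\qquad(v,v'\in A_1).
\]

This map is separable for the decomposition $B_1=(B')_1\oplus(\k d\oplus\k e)$. Since $\tau(B_+\tsr A_+)\subseteq A_+\tsr B_0\oplus A_0\tsr B_+$, the projections in (C1) and (C2) vanish. Since $B$ is graded by the total degree in $d$ and $e$, we have $\widetilde B\cong B$, and (C3) holds.

The map $\tau$ preserves the degrees in $d$ and in $e$, so $C$ is $\N^3$-graded. Use the variables $\delta$ for $d$, $\eta$ for $e$, and $t$ for the other generators. The Hilbert series of $C$ satisfies
\[
h_C^{-1}=h_A(t)^{-1}\,(1-\eta)\,\bigl(h_A(t)^{-1}-\delta\bigr).
\]
Put $n=\dim A_1$. The coefficient of $\delta\eta t^2$ in this series is $n^2-\dim A_2$. Let $\beta_i$ be the dimension of $\Tor^C_i(\k,\k)$ in this multidegree. Then $\beta_1=0$ and
\[
\beta_4-\beta_3+\beta_2=n^2-\dim A_2 .
\]
For $v,v'\in A_1$ we have $de=e(\bar v-v)=(\bar v-v)v'=0$ in $C$. So the tensors
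\[
d\tsr e\tsr(\bar v-v)\tsr v'
\]
span an $n^2$-dimensional space of cycles in $\mathcal B(C)$. There are no boundaries in homological degree $4$ and internal degree $4$. Hence $\beta_4\ge n^2$, and $\beta_3\ge\dim A_2$.
\end{proof}

\begin{rmk}\label{gap}
These products are quadratic by \cite[Theorem 4.6 and Corollary 4.4]{CG1}, which gives the presentation displayed in the introduction.

The proof of \cite[Theorem 5.10]{CG1} uses a lexicographic $\N^3$-filtration, and takes the leading part of a relation $ba-\tau(b\tsr a)$ to lie in $B_1\tsr A_1+A_1\tsr B_1$. However, separability allows terms in $B_1'B_1''$. These have degree $(1,0,1)$, which exceeds the degree $(0,1,1)$ of $B_1''A_1$. The relation $ev=\bar ve$ is of this kind. Theorem \ref{adic} covers the maps without such terms. Theorem \ref{main} and Proposition \ref{criteria}(2) cover all separable maps, once $\widetilde B$ is replaced by $\widehat B$.
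\end{rmk}

\begin{thm}\label{sharp}
Let $B$ be Koszul, let $D\subseteq B_1$ satisfy $DB_1\subseteq B_1D$, and put $I=BDB$. Suppose that $B=B'\oplus I$ for a graded subalgebra $B'$. The following are equivalent.
\begin{enumerate}
\item $B$ is Koszul along $D$.
\item $A\tsr_\tau B$ is Koszul for every Koszul $A$ and every $\tau$ triangular along $D$.
\item $B/I$ is a linear left $B$-module.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{criteria}(1) gives (3)$\Rightarrow$(1), and Theorem \ref{main} gives (1)$\Rightarrow$(2).

Assume (2). By (F5), $A=B'*\k[x]$ is Koszul. Let $\iota:B'\to A$ be the inclusion, and let $\kappa:A\to B'$ be the retraction that kills $x$. Form $C'$ as in Lemma \ref{retract}, and let it act on the right of $I$ through $\kappa'$. Lemma \ref{construct} gives $C=A\tsr_\tau B$ in which
\[
ba=\iota(b)a\quad(b\in B'),\qquad ba=b\kappa(a)\quad(b\in I)
\]
for all $a\in A_+$. Since $DB_1\subseteq B_1D$, the map $\tau$ is separable with $B_1''=D$. So $C$ is Koszul. The same formulas show that $\pi(ab)=\kappa(a)b$ is an algebra retraction $C\to B$.

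The left module $M=C\tsr_B\k$ is linear by (F2). The exact sequence $0\to M_+\to M\to\k\to0$ then gives
\begin{equation}\label{vanish}
\Tor^C_{i,j+1}(\k,M_+)=0\qquad(j>i).
\end{equation}
Identify $M_+$ with $A_+=Ax\oplus A\,\iota(B'_+)$. Here $A$ acts by left multiplication, $B'$ acts through $\iota$, and $I$ acts as zero. Identify $B/I$ with $B'$, and define maps of degrees $1$ and $-1$ by
\[
f:B/I\to M_+,\ \ f(b)=\iota(b)x;\qquad g:M_+\to B/I,\ \ g(ax)=\kappa(a),\ \ g\bigl(A\,\iota(B'_+)\bigr)=0 .
\]
Then $f$ is $B$-linear, $g(cm)=\pi(c)g(m)$ for $c\in C$, and $gf=1$. By functoriality, $\Tor^B_{i,j}(\k,B/I)$ is a direct summand of $\Tor^C_{i,j+1}(\k,M_+)$. Now \eqref{vanish} gives (3).
\end{proof}

\section{Triangular products with a free factor}

\subsection{An exact criterion}
We keep the notation of Section 4. Suppose that $A=T(V)$ is free, that $B$ is Koszul, and that $B'=B/I$ is free on $U=B_1/D$. By Lemma \ref{structure}(2), there is a linear map $\alpha:U\tsr V\to V\tsr V$ with $uv-\alpha(u\tsr v)\in VU$ in $C'$. Write $\alpha(u\tsr v)=\sum v'\tsr v''$. By Lemma \ref{structure}(1) and (F2),
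\[
H_q:=\Tor^C_q(\k,C')\cong\Tor^B_q(\k,B')
\]
as right $B'$-modules. Using the right $C'$-module structure of $H_q$, define
\[
\theta_{q,j}:H_{q,j}\tsr U\tsr V\to H_{q,j+1}\tsr V,\qquad h\tsr u\tsr v\mapsto hu\tsr v-\sum hv'\tsr v'' .
\]

\begin{thm}\label{exact}
Under these assumptions, for $n>i\ge2$ we have
\[
\Tor^C_{i,n}(\k,\k)\cong\coker\theta_{i-1,n-2}\oplus\ker\theta_{i-2,n-2}.
\]
The algebra $C$ is Koszul if and only if $\theta_{q,j}$ is surjective for all $j\ge q\ge0$.
\end{thm}

\begin{proof}
The spectral sequence (F4) for $B\to B'$ has only two columns, so it degenerates. Since $B$ is Koszul, $H_q$ is a $q$-linear $B'$-module. That is, $H_{q,j}=0$ for $j<q$, and the multiplication map
\begin{equation}\label{mult}
H_{q,j}\tsr U\to H_{q,j+1}
\end{equation}
is surjective for $j\geq q$ and bijective for $j>q$.

The algebra $C'$ is Koszul by the one-sided case of Theorem \ref{main}. Its Hilbert series is $(1-t\dim U)^{-1}(1-t\dim V)^{-1}$. So it has global dimension at most two, and its relations, one for each product $uv$, form a space isomorphic to $U\tsr V$. Thus the term $E^2_{\bullet,q}$ of (F4) for $C\to C'$ is the homology of
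\[
0\to H_q\tsr U\tsr V\to H_q\tsr(U\oplus V)\to H_q\to0 .
\]
The group $E^2_{0,q}$ lies in degree $q$, and $E^2_{2,q}$ lies in degrees at least $q+2$. Hence $d_2:E^2_{2,q}\to E^2_{0,q+1}$ is zero, and the spectral sequence degenerates.

Consider internal degree $j+2$ with $j\ge q$. The subcomplex $H_{q,j+1}\tsr U\to H_{q,j+2}$ is acyclic by \eqref{mult}, and the quotient complex is $\theta_{q,j}$. So in this degree $E^2_{1,q}=\coker\theta_{q,j}$ and $E^2_{2,q}=\ker\theta_{q,j}$. This proves the formula.

The kernels in the formula have $j>q$. In that range \eqref{mult} shows that the source and target of $\theta_{q,j}$ have the same finite dimension. Also $\theta_{0,j}$ is always surjective, because $H_0=\k$. The last assertion follows.
\end{proof}

\subsection{A family of separable products}
Fix finite-dimensional vector spaces $U$ and $Y$, and linear maps
\[
\rho:U\tsr Y\to Y\tsr U,\qquad\phi:Y\to U,\qquad\psi:U\to Y .
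\]
Write $\rho(u\tsr y)=y_\rho\tsr u_\rho$, with summation understood, and let $\bar Y=\{\bar y\}$ be a copy of $Y$. Put $V=Y\oplus\k x$ and $A=T(V)$. Let $B$ be generated by $U\oplus\bar Y\oplus\k d\oplus\k e$ with relations
\begin{equation}\label{relB}
ue=eu,\qquad de=0,\qquad u\bar y=\overline{y_\rho}\,u_\rho,\qquad d\bar y=d\,\phi(y)\qquad(u\in U,\ y\in Y).
\end{equation}
Put $D=\bar Y\oplus\k d\oplus\k e$ and $I=BDB$.

\begin{prop}\label{family}
The algebra $B$ has a quadratic Gr\"obner basis and global dimension two. There is a twisted tensor product $C=A\tsr_\tau B$ in which $Ix=0$ and
\begin{equation}\label{relC}
uy=y_\rho u_\rho,\qquad ux=\psi(u)x,\qquad ey=\bar ye,\qquad ex=0,\qquad dV=\bar YV=0 .
\end{equation}
The map $\tau$ is separable with $B_1'=U$ and $B_1''=D$. It is also separable with $B_1'=U\oplus\bar Y$ and $B_1''=\k d\oplus\k e$, and for this decomposition {\rm(C1)--(C3)} hold.
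\end{prop}

\begin{proof}
Choose bases. Order words of a given length first by their number of letters from $\bar Y$. Break ties lexicographically from the left, with $d$ and the letters of $U$ larger than the others. The leading words of \eqref{relB} are the left sides, and they have no overlaps. This proves the first assertion. The normal words consist of a word in $\bar Y,e$ followed by a word in $U,d$. In particular $B=B'\oplus I$ with $B'=T(U)$.

The ideal $\mathfrak d=BdB$ is spanned by the normal words that contain $d$. Since $e$ commutes with $U$ and $de=0$, we have $\mathfrak de=0$. It follows that $b\mapsto be$ induces an isomorphism of left modules $B/\mathfrak d\to Be$. Moreover $Be$ is spanned by the normal words without $d$ whose last letter outside $U$ is $e$. The remaining normal words of $I$ span $I'=\mathfrak d+B\bar YB'$. So $I=Be\oplus I'$ as $(B,B')$-bimodules.

Let $C'$ be generated by $V\oplus U$ subject to the first two relations of \eqref{relC}. For the lexicographic order with $U$ larger than $V$, the leading words are the words $uv$, and they have no overlaps. So $C'$ is a twisted tensor product of $A$ and $B'$. The assignments
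\[
u\mapsto u,\quad y\mapsto\bar y,\quad x\mapsto0
\]
respect the relations and define a homomorphism $C'\to B/\mathfrak d$. Let $C'$ act through it on the right of $Be\cong B/\mathfrak d$. Let $C'$ act on the right of $I'$ through the homomorphism $C'\to B'$ that kills $V$. Both actions extend that of $B'$, and $x$ acts as zero in both. Lemma \ref{construct} gives $\tau$.

Both claims of separability are visible in \eqref{relC}. Consider the second decomposition. Condition (C1) is vacuous because $A$ is free. We have $R_B\subseteq B_1\tsr D+D\tsr U$ and $\tau_A(D\tsr V)=0$. Hence $(1\tsr\tau_A)(R_B\tsr V)\subseteq D\tsr A_2\tsr B_0$. Since $\tau(D\tsr A_2)\subseteq A_0\tsr B_3$, condition (C2) follows. Finally, \eqref{relB} is homogeneous for the total degree in $d$ and $e$, so $\widetilde B\cong B$.
\end{proof}

Let $\rho_i$ denote $\rho$ applied in tensor positions $i$ and $i+1$. For $k\ge1$ define
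\[
S_k=(\phi\tsr1^{\tsr(k-1)})\,\rho_1\rho_2\cdots\rho_{k-1}\,(1^{\tsr(k-1)}\tsr\psi):U^{\tsr k}\to U^{\tsr k}.
\]

\begin{thm}\label{transfer}
For the algebra $C$ of Proposition \ref{family},
\begin{align*}
\Tor^C_{3,k+3}(\k,\k)&\cong\coker(1-S_k)\qquad(k\ge1),\\
\Tor^C_{4,k+3}(\k,\k)&\cong\ker(1-S_k)\qquad(k\ge2),
\end{align*}
and all other groups $\Tor^C_{i,j}(\k,\k)$ with $j\neq i$ vanish. Thus $C$ is quadratic, and it is Koszul if and only if no $S_k$ has eigenvalue $1$.
\end{thm}

\begin{proof}
We apply Theorem \ref{exact} with $D$ as above. On a $C'$-module summand of $H_q$ that is killed by $A_+$, the map $\theta_{q,j}$ is \eqref{mult} tensored with $V$. Such a summand therefore contributes nothing to $\Tor^C_{i,j}(\k,\k)$ for $j\ne i$. This disposes of $H_0=\k$, and of $H_1=J/C_+J$ by Lemma \ref{structure}(3). Also $H_q=0$ for $q>2$.

As a right $B'$-module, $H_2$ is the kernel of $R_B\tsr B'\to B_1\tsr B'$. Since $B'$ is a free algebra, $H_2$ is the free right $B'$-module on
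\[
H_{2,2}=\ker(R_B\to B_1\tsr U)=R_B\cap(B_1\tsr D).
\]
Inspection of \eqref{relB} gives $H_{2,2}=\k h\oplus K$, where $h=d\tsr e$ and $K\subseteq B_1\tsr\bar Y$.

To compute the action of $A$, we use the isomorphisms of right $C$-modules
\[
H_2\cong\Tor^C_1(\k,J)\cong\ker(C_+\tsr_CJ\to J).
\]
Since $Jx=AIx=0$, we have $H_2x=0$. Since $\bar YV=0$, we have $KA_+=0$, and so $KB'A_+\subseteq KA_+C'=0$. For $y\in Y$,
\[
hy=d\tsr\bar ye=d\bar y\tsr e=d\phi(y)\tsr e=d\tsr\phi(y)e=d\tsr e\phi(y)=h\phi(y).
\]
By the first relation of \eqref{relC}, it follows that
\[
hwy=h\cdot(\phi\tsr1^{\tsr(k-1)})\rho_1\cdots\rho_{k-1}(w\tsr y)\qquad(w\in U^{\tsr(k-1)}).
\]
Thus $H_2=hB'\oplus KB'$ as $C'$-modules, and only the summand $hB'$ contributes.

We have $\alpha(u\tsr y)=0$ and $\alpha(u\tsr x)=\psi(u)\tsr x$. So on $hB'$ the map $\theta_{2,k+1}$ is given by
\[
hw\tsr u\tsr y\mapsto hwu\tsr y,\qquad hw\tsr u\tsr x\mapsto h\cdot(1-S_k)(w\tsr u)\tsr x .
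\]
It is therefore the direct sum of an isomorphism and $1-S_k$. Theorem \ref{exact} completes the proof.
\end{proof}

\subsection{Undecidability}
Let $\Sigma$ be a finite alphabet. A length-preserving partial function $\sigma$ on nonempty words over $\Sigma$ is \emph{automatic} if its graph, read as a language over $\Sigma\times\Sigma$, is accepted by a finite automaton. The encoding of Turing machines by such functions is standard; see \cite{KN}.

\begin{lemma}\label{automaton}
From an automaton for $\sigma$ one can compute $U,Y,\rho,\phi,\psi$, with all matrix entries $0$ or $1$, such that $U$ has basis $\Sigma$ and the following holds for every word $w$ of length $k\ge 1$. If $\sigma(w)$ is defined, then $S_k(w)=\sigma(w)$; otherwise $S_k(w)=0$.
\end{lemma}

\begin{proof}
We may take the automaton to be deterministic and to read from right to left. Let $Q$ be its set of states, $q_0$ its initial state, and $\nu(q;a,b)$ its transition function. Let $Y$ have basis $Q\times\Sigma$, and put
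\[
\psi(a)=\sum_{b\in\Sigma}\bigl(\nu(q_0;a,b),b\bigr),\qquad
\rho\bigl(a\tsr(q,c)\bigr)=\sum_{b\in\Sigma}\bigl(\nu(q;a,b),b\bigr)\tsr c .
\]
Put $\phi(q,c)=c$ if $q$ is accepting, and $\phi(q,c)=0$ otherwise. Applying $\psi,\rho_{k-1},\dots,\rho_1$ in turn to $a_1\cdots a_k$ gives
\[
\sum_{b_1,\dots,b_k}(q,b_1)\tsr b_2\tsr\cdots\tsr b_k,
\]
where $q$ is the state reached after reading $(a_k,b_k),\dots,(a_1,b_1)$. The map $\phi$ retains exactly the accepted terms.
\end{proof}

\begin{thm}\label{undecidable}
From a Turing machine $\mathcal M$ one can compute quadratic presentations, with coefficients $0,\pm1$, of algebras $A$, $B$ and $C=A\tsr_\tau B$ as in Proposition \ref{family} with the following property. Over any field, $C$ is Koszul if and only if $\mathcal M$ does not halt on the blank tape.
\end{thm}

\begin{proof}
We may assume that $\mathcal M$ is deterministic, with one tape that is infinite to the right, and that its head starts on the first cell and never falls off the left end. A \emph{configuration of length $k$} is a word recording $k$ tape cells, with the state attached to the scanned cell. Let $c_0$ be the initial configuration of length $k$. If $c$ is halting, put $c^+=c$. Otherwise let $c^+$ be the next configuration, provided the head stays within the $k$ cells.

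Add a second track holding an integer $0\le m<2^k$ in binary. Define
\begin{align*}
\sigma(c,m)&=(c^+,m+1)&&\text{if $m<2^k-1$ and $c^+$ is defined},\\
\sigma(c,2^k-1)&=(c_0,0)&&\text{if $c$ is halting},
\end{align*}
and leave $\sigma$ undefined on all other words. A step of $\mathcal M$ changes at most two adjacent cells by a local rule, and adding $1$ requires only a carry bit. So $\sigma$ is automatic, and an automaton for it can be computed from $\mathcal M$.

If $\mathcal M$ halts after $s$ steps, then $(c_0,0)$ is a periodic point of $\sigma$ for any $k>s$. Conversely, along a periodic orbit the counter takes every value. The orbit therefore contains $(c_0,0)$, and later a halting configuration obtained from $c_0$ by steps of $\mathcal M$. So $\sigma$ has a periodic point if and only if $\mathcal M$ halts.

Apply Lemma \ref{automaton}. If $\sigma$ has no periodic point of length $k$, then $S_k$ is nilpotent. If it has one, the sum of the words in its orbit is a nonzero vector fixed by $S_k$. The result now follows from Theorem \ref{transfer}, which also shows that \eqref{relB} and \eqref{relC} present $C$.
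\end{proof}

\section{Additional examples}

The first example is covered by Corollary \ref{introCor}, but does not satisfy (C1).

\begin{ex}
Let $A=\k\la x,y\ra/\la xy\ra$. Let $C'$ be the product of $A$ and $\k[u]$ given by Lemma \ref{retract} with $\iota(u)=x$, so that $ux=x^2$ and $uy=0$. Since $(u-x)x=0$, there is a homomorphism $\vartheta:A\to C'$ with $\vartheta(x)=u-x$ and $\vartheta(y)=x$. Adjoin a generator $d$ subject to
\[
dx=ud-xd,\qquad dy=xd .
\]
The result $C$ is the tensor algebra over $C'$ of the bimodule $C'\tsr_AC'$, where $A$ acts on the left factor through $\vartheta$. This bimodule is free as a left $C'$-module on the elements $du^i$. Hence $C$ is a separable product of $A$ and $\k\la u,d\ra$, and it is Koszul by Corollary \ref{introCor}. Condition (C1) fails on $d\tsr x\tsr y$, because $\tau_B(d\tsr x)=1\tsr ud$ and $\tau(ud\tsr y)=x^2\tsr d$.
\end{ex}

\begin{ex}
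The equivalent conditions of Theorem \ref{sharp} can fail. Let
\[
B=\k\la u,d,e,f\ra/\la du,\ fu,\ de,\ fe-eu\ra,\qquad D=\k d\oplus\k e\oplus\k f .
\]
The leading words $du,fu,de,fe$ have no overlaps, so $B$ is Koszul of global dimension two. We have $DB_1\subseteq B_1D$ and $B=\k[u]\oplus I$. The group
\[
\Tor^B_2(\k,B/I)=\ker\bigl(R_B\tsr\k[u]\to B_1\tsr\k[u]\bigr)
\]
contains the element $(d\tsr e)\tsr u$ of degree $3$. So $B/I$ is not linear.
\end{ex}

\begin{ex}
In Proposition \ref{family} take $U=\k u$ and $Y=\k y$, with $\rho(u\tsr y)=q\,y\tsr u$, $\phi(y)=cu$ and $\psi(u)=y$ for scalars $c,q$. Writing $f=\bar y$, we obtain the algebra $C$ on generators $x,y,u,f,d,e$ with relations
\begin{gather*}
ue-eu,\quad de,\quad uf-qfu,\quad df-c\,du,\quad uy-qyu,\quad ux-yx,\\
ey-fe,\quad ex,\quad dx,\quad dy,\quad fx,\quad fy .
\end{gather*}
Its Hilbert series is $(1-2t)^{-3}$ for all $c$ and $q$. Here $S_k=cq^{k-1}$, so $C$ is Koszul if and only if $cq^{k-1}\neq1$ for all $k\ge1$.

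Suppose that $q\neq0$ is not a root of unity and that $c=q^{1-k}$ with $k\ge2$. Then the only nonzero groups $\Tor^C_{i,j}(\k,\k)$ with $i\neq j$ are $\Tor^C_{3,k+3}(\k,\k)$ and $\Tor^C_{4,k+3}(\k,\k)$, each of dimension one. So with six generators the first failure of the Koszul property can occur in arbitrarily high degree. The two groups cancel in the Euler characteristic, so $C$ and its quadratic dual $C^!$ satisfy $h_C(t)h_{C^!}(-t)=1$. The first non-Koszul algebras satisfying this identity were found by Positselski \cite{Pos} and Roos \cite{Roos}. The present example shows that they occur among separable products of Koszul algebras.
\end{ex}

\end{document}
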